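\documentclass[runningheads,envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\hset}{\mathrm{hSet}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Van}{\mathsf{Van}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\idfun}{\mathsf{id}}
\newcommand{\trunc}[1]{\lVert #1 \rVert}
\newcommand{\basic}[2]{\langle #1 , #2 \rangle}
\newcommand{\emphasize}[1]{\textbf{#1}}

\spnewtheorem{construction}[theorem]{Construction}{\bfseries}{\rmfamily}
\spnewtheorem{intuition}[theorem]{Intuition}{\bfseries}{\rmfamily}

\begin{document}

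\title{Strict Models and the Hierarchy of Choice Axioms in HoTT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In homotopy type theory (HoTT), the natural models of type theory have a groupoid of types,
while a strict model must have a set of types.
For the set model the axiom of choice closes this gap, and one may hope that it always does.

We show that it does not.
It is consistent with the axiom of choice and Whitehead's principle that the presheaf model on a groupoid
with countably many components and automorphism groups of order two is not equivalent to any strict model.
More generally, every Grothendieck $\infty$-topos can be modified so that its first-order theory of $n$-types is unchanged,
while some $(n+1)$-type admits no surjection from an $n$-type.
We then determine all implications between the choice principles $\AC_{n,m}$ and the connected axioms of choice,
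which answers two open questions from the HoTT book.
For $m<n$, the principle $\AC_{n,m}$ does not depend on $m$, and its strength increases strictly with $n$.
\end{abstract}

\section{Introduction}

To interpret type theory one needs a strict model, such as a category with families (CwF).
The models found in mathematics are usually pseudomodels, such as comprehension categories.
In set-theoretic foundations the difference is harmless,
because pseudomodels can be replaced by equivalent strict ones~\cite{hofmann,lw}.

In homotopy type theory (HoTT)~\cite{book} there is a further obstacle.
The types of a strict model form a set, and those of a univalent pseudomodel form a groupoid.
Najmaei and Van der Weide~\cite{nvdw} point out that the usual splitting constructions do not remove this obstacle,
and they construct strict models from universes instead.
Such a model contains only the types that the universe classifies.
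In this paper, we ask what it takes to obtain a strict model that contains all of them.

\subsubsection*{Strictification and Choice}

Some axiom is needed, since HoTT does not prove that every $1$-type admits a surjection from a set~\cite{anst,nlab}.
The obvious candidate is the axiom of choice.
It implies that every set can be well-ordered,
so that the category of sets is weakly equivalent to a strict category~\cite[Section~10.4]{book};
see also~\cite{ggms}.
The same argument applies to assemblies and to presheaves on a strict category.
This suggests that the obstacle only concerns constructive mathematics.
We show that it persists in classical mathematics.
In fact, it cannot be removed by any first-order axioms about sets that hold in some nondegenerate Grothendieck $\infty$-topos.

\subsubsection*{Axioms of Choice in HoTT}

The axiom of choice speaks about families of sets.
The HoTT book also considers a principle $\AC_{n,m}$ for families of $n$-types and the $m$-truncation,
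and a principle $\Conn_m$ for families of $m$-connected types (Definition~\ref{def:choice}).
The usual axiom is $\AC_{0,-1}$.
The book records the easy implications and asks, as open questions, whether there are others~\cite[Exercises~7.8 and~7.10]{book}.

We answer both questions completely.
Write $\AC_n$ for $\AC_{n,-1}$.
The principle $\AC_{n,m}$ is trivially true for $m\ge n$.
We show that it is equivalent to $\AC_n$ for all $m<n$, that every $\Conn_m$ is equivalent to $\AC_\infty$, and that no implication in
\[
\AC_\infty \;\Rightarrow\; \textstyle\prod_{n:\NN}\AC_n \;\Rightarrow\; \cdots \;\Rightarrow\; \AC_2 \;\Rightarrow\; \AC_1 \;\Rightarrow\; \AC_0
\]
can be reversed.

\subsubsection*{Permutation Models in Higher Dimensions}

Our models adapt Fraenkel's permutation model with countably many pairs of socks~\cite[Chapter~4]{jech}.
There, each pair carries an action of $\ZZ/2$, and any element of the model breaks the symmetry of only finitely many pairs.
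We replace $\ZZ/2$ by the higher group $K(\ZZ/2,n+1)$.
This group cannot act nontrivially on an $n$-type, so the $n$-types of the model stay the same.
It does act freely on an $(n+1)$-type, so choice fails one level up.

\subsubsection*{Contributions}
We prove the following results.
\begin{enumerate}
\item Every Grothendieck $\infty$-topos can be modified so that it satisfies the same statements about $n$-types,
while an $(n+1)$-type with countably many components is not covered by any $n$-type (Theorem~\ref{thm:main}).
\item The axiom of choice does not imply that presheaf models can be strictified,
nor that they have a universe containing the representables (Theorem~\ref{thm:strict}).
\item The statements ``every $(n+1)$-type is covered by an $n$-type'' can be given arbitrary truth values,
even in the presence of choice (Theorem~\ref{thm:independent}).
\item We determine all implications between the principles $\AC_{n,m}$ and $\Conn_m$ (Theorems~\ref{thm:collapse} and~\ref{thm:implications}).
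\end{enumerate}
The results have not been formalised in a proof assistant.

\subsubsection*{Synopsis}
Section~\ref{sec:setting} defines the principles that we study and relates them to strictification.
Section~\ref{sec:background} collects the facts that we need about $\infty$-toposes.
In Section~\ref{sec:cohomology}, we prove the implications that hold.
In Section~\ref{sec:construction}, we present the model construction, and in Section~\ref{sec:examples} we instantiate it.
Section~\ref{sec:relwork} discusses related work.

\section{Setting}
\label{sec:setting}

By HoTT we mean Martin-L\"of type theory with natural numbers and univalent universes $\U_0,\U_1,\dots$ closed under pushouts.
Propositional computation rules for pushouts suffice.
Truncations and set quotients are then definable~\cite{rijke}.
We follow the conventions of~\cite{book}.
Thus $A$ is $m$-connected if $\trunc{A}_m$ is contractible, and \emph{inhabited} if $\trunc{A}_{-1}$ holds.
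We say that $B$ \emph{covers} $A$ if there merely exists a surjection $B\to A$.
Unless we say otherwise, the principles below refer to types in one fixed universe $\U$.

\begin{definition}[{\cite[Exercises~7.8 and~7.10]{book}}]
\label{def:choice}
Let $-1\le n,m\le\infty$, where every type is an $\infty$-type and $\trunc{A}_\infty\coloneqq A$.
The principle $\AC_{n,m}$ gives, for every set $X$ and every family $Y$ of $n$-types over $X$, a function
\[
\Big(\prod_{x:X}\trunc{Y_x}_m\Big)\to\Big\lVert\prod_{x:X}Y_x\Big\rVert_m .
\]
We put $\AC_n\coloneqq\AC_{n,-1}$.
For finite $m$, the \emphasize{$m$-connected axiom of choice} $\Conn_m$ states that
every set-indexed product of $m$-connected types is $m$-connected.
\end{definition}

For $m\ge0$, the function in $\AC_{n,m}$ is not required to be inverse to the canonical map.
Equivalence of principles always means logical equivalence.

\begin{definition}
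For $n\ge0$, the \emphasize{covering principle} $\Cov_n$ states that every $(n+1)$-type is covered by an $n$-type.
\end{definition}

The following observation is standard; compare~\cite[Exercise~7.9]{book}.

\begin{lemma}
\label{lem:accov}
For $0\le n<\infty$, the principle $\AC_n$ is equivalent to the conjunction of $\AC_0$ and $\Cov_0,\dots,\Cov_{n-1}$.
\end{lemma}
\begin{proof}
Given $\AC_n$ and an $n$-type $A$, the map $A\to\trunc{A}_0$ merely has a section, and every section is surjective.
Conversely, let $Y$ be a family of inhabited $n$-types over a set $X$.
The covering principles give a surjection $B\to\sum_xY_x$ from a set, and $\AC_0$ splits the composite $B\to X$.
\qed
\end{proof}

Next we relate covers to strict models.
A \emph{strictification} of a comprehension category is a CwF together with a morphism to it
that is a weak equivalence on contexts and on types.
For a univalent comprehension category, allowing zigzags of weak equivalences makes no difference to what follows,
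by the universal property of the Rezk completion~\cite{aks}.
We only use the following consequence of having a strictification.

\begin{definition}
A class of closed types of a comprehension category has a \emphasize{set of representatives}
if there is a set $T$, in any universe, and a family of closed types indexed by $T$,
such that every type in the class is merely isomorphic to a member of the family.
\end{definition}

A strictification gives a set of representatives for all closed types, namely the closed types of the CwF.
A universe in the sense of~\cite{nvdw} gives a set of representatives for the closed types that it classifies, namely its closed terms.

We regard a $1$-type $X$ as a univalent groupoid.
The closed types of the \emph{presheaf model} on $X$ are the families $X\to\hset$,
and the representables are the families $(-=x)$.

\begin{lemma}
\label{lem:presheaf}
If the representables in the presheaf model on $X$ have a set of representatives, then a set covers $X$.
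\end{lemma}
\begin{proof}
By the Yoneda lemma and univalence, $x\mapsto(-=x)$ is an embedding of $X$ into $X\to\hset$.
Its pullback along the family $T\to(X\to\hset)$ is a subtype of $T$, hence a set.
This set surjects onto $X$ by assumption.
\qed
\end{proof}

The next proposition explains why choice suffices in the familiar examples.

\begin{proposition}
\label{prop:concrete}
Assume $\AC_0$.
If a univalent category $\CC$ has a faithful functor to $\hset$, then its type of objects is covered by a set, possibly in a larger universe.
\end{proposition}
\begin{proof}
The map from objects of $\CC$ to $\hset$ is injective on paths, so its fibres are sets.
The ordinals form a set that surjects onto $\hset$~\cite[Section~10.4]{book}.
The pullback of these two maps is the required set.
\qed
\end{proof}

Finally, we make precise what we mean by an axiom about sets.

\begin{definition}
\label{def:statement}
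Consider the first-order language with variables $A,B,\dots$ for $n$-types, each in a specified universe,
and variables $f:A\to B$ for functions between them.
Its terms are composites of function variables and identities.
Its atomic formulas are $\trunc{s=t}_{-1}$, ``$A$ is a $k$-type'', ``$t$ is $k$-truncated'' and ``$t$ is $k$-connected''.
Formulas are built with $\top,\bot,\wedge,\vee,\to,\forall,\exists$, read as operations on propositions.
A \emphasize{statement about $n$-types} is a closed formula of this language.
\end{definition}

For $n=0$, this is the full first-order language of the category of sets.
It expresses, for example, excluded middle, the continuum hypothesis and continuity principles.
For $0\le n<\infty$, the principle $\AC_n$ is equivalent to a statement about $n$-types:
every surjection from an $n$-type to a set has a section.

\section{Models of HoTT}
\label{sec:background}

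Our metatheory is ZFC with enough inaccessible cardinals.
By a \emph{topos} we mean a Grothendieck $\infty$-topos~\cite{htt}, and we write $\Sp$ for the topos of spaces.
We identify a space with the corresponding constant object of a topos.
We write $\EE_{\le n}$ for the full subcategory of $n$-truncated objects of $\EE$.
A \emph{surjection} is an effective epimorphism,
and a family of maps \emph{covers} $W$ if the union of their images is $W$.

\subsection{Interpreting HoTT}

\begin{theorem}[Shulman~\cite{shulman}]
Let $\EE$ be a topos and let $\kappa_0<\kappa_1<\cdots$ be sufficiently large inaccessible cardinals.
Then $\EE$ is presented by a model of HoTT in which $\U_l$ classifies the relatively $\kappa_l$-compact maps.
\end{theorem}

We call these maps \emph{$l$-small}.
The universes are closed under pushouts up to equivalence, which is all that we assume.
When we compare two toposes, we use the same cardinals for both.
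We take $\kappa_0$ large enough for the following standard properties to hold~\cite[Sections~5.4 and~6.1.6]{htt}.
The $\kappa_l$-compact objects include any set of objects fixed in advance,
are closed under finite limits and $\kappa_l$-small colimits, and have $\kappa_l$-small mapping spaces.
Moreover, the inverse image functors under consideration preserve $l$-small maps.

For a proposition $\varphi$ with parameters in $\EE/W$, we write $W\Vdash\varphi$ if its interpretation is all of $W$.
This relation is stable under pullback and can be checked on a cover.
Dependent products are right adjoint to pullback, propositional truncations are images, and universes are classifiers.
Hence the usual forcing clauses hold (compare~\cite{stack}).
\begin{itemize}
\item $W\Vdash\forall v.\varphi$ if and only if $W'\Vdash\varphi(a)$ for every $W'\to W$ and every value $a$ of $v$ over $W'$.
Likewise, $W\Vdash\varphi\to\psi$ if and only if every $W'\to W$ that forces $\varphi$ forces $\psi$.
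\item $W\Vdash\exists v.\varphi$ if and only if $W$ is covered by those $W'\to W$ over which some value $a$ satisfies $W'\Vdash\varphi(a)$.
The clauses for $\vee$, for $\bot$ and for $\trunc{s=t}_{-1}$ have the same form.
In the last one, the witnesses are homotopies from $s$ to $t$ over $W'$.
\item The connectives $\top$ and $\wedge$, truncatedness and connectedness have their external meaning.
\end{itemize}
Here a value over $W'$ of a variable for $n$-types in $\U_l$ is an $l$-small $n$-truncated map into $W'$.
A value of a function variable is a map in $\EE/W'$.
The type $\NN$ is the coproduct of countably many points, so internal products over $\NN$ are external products.

\subsection{Limits and Hypercompletions}

\begin{proposition}[\cite{htt}]
\label{prop:facts}
\begin{enumerate}
\item Cofiltered limits of toposes exist.
They are computed as limits of $\infty$-categories along the direct image functors (Theorem~6.3.3.1).
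\item For a geometric morphism $f:\XX\to\EE$ and $W\in\EE$,
the slice $\XX/f^*W$ is the pullback of toposes of $\EE/W\to\EE$ along $f$ (Remark~6.3.5.8).
\item Inverting the $\infty$-connected maps of $\EE$ gives a left exact localisation $L:\EE\to\EE^\wedge$, the hypercompletion.
It restricts to an equivalence on $n$-truncated objects for every finite $n$.
Every geometric morphism from a hypercomplete topos to $\EE$ factors through $\EE^\wedge$ (Section~6.5.2).
\end{enumerate}
\end{proposition}

The induced functor $\EE/W\to\EE^\wedge/LW$ has a fully faithful right adjoint, given by pullback along $W\to LW$,
and it inverts exactly the $\infty$-connected maps.
It is therefore the hypercompletion of $\EE/W$.
In particular, slices of a hypercomplete topos are hypercomplete.
Such a topos thus satisfies \emph{Whitehead's principle}: every $\infty$-connected map is an equivalence.

\begin{lemma}
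\label{lem:constant}
If $K$ is an $(n+1)$-connected space, then $B\mapsto B\times K$ is an equivalence $\EE_{\le n}\to(\EE/K)_{\le n}$.
\end{lemma}
\begin{proof}
By descent, $(\EE/K)_{\le n}\simeq\mathrm{Fun}(K,\EE_{\le n})$.
The mapping spaces of $\EE_{\le n}$ are $n$-truncated.
Hence this functor category does not change if we replace $K$ by its $(n+1)$-truncation, which is a point.
\qed
\end{proof}

\section{Choice and the Cohomology of Sets}
\label{sec:cohomology}

In this section, we work in HoTT and show that $\AC_{n,m}$ does not depend on $m<n$.
For large $m$, this principle only speaks about highly connected types.
We recover information in low dimensions by passing through cohomology.

We use the Eilenberg--Mac~Lane spaces $K(G,k)$ for $k\ge1$, where $G$ is abelian if $k\ge2$~\cite{lf}.
We need two facts about them~\cite{bdr}.
Every pointed $(k-1)$-connected $k$-type $F$ has a canonical pointed equivalence with $K(\pi_kF,k)$,
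and the pointed maps between two such types form a set.

\begin{definition}
For $k\ge1$, the \emphasize{vanishing principle} $\Van_k$ states that $\prod_{x:X}K(A_x,k)$ is connected
for every set $X$ and every family $A$ of abelian groups over $X$.
In other words, $H^k(X;A)=0$.
\end{definition}

We start with the easy direction, which is essentially~\cite[Exercise~7.10(i)]{book}.

\begin{lemma}
\label{lem:easy}
Let $-1\le m<n\le\infty$. Each of the following implies the next:
\begin{enumerate}
\item $\AC_n$;
\item set-indexed products of $m$-connected $n$-types are $m$-connected;
\item $\AC_{n,m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A type is $m$-connected if and only if it is inhabited and its path types are $(m-1)$-connected.
Path types of a product are products of path types.
Hence (1) implies (2) by induction on $m$.

Assume (2) and let $s:\prod_x\trunc{Y_x}_m$.
The fibre $F_x$ of $Y_x\to\trunc{Y_x}_m$ over $s_x$ is an $m$-connected $n$-type.
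So $\trunc{\prod_xF_x}_m$ is contractible, and it maps to $\trunc{\prod_xY_x}_m$.
\qed
\end{proof}

For the converse, we apply $\AC_{n,m}$ to a family that depends on a parameter.
The resulting function of the parameter is a contraction.

\begin{lemma}
\label{lem:van}
Let $-1\le m<n<\infty$. Then $\AC_{n,m}$ implies $\Van_k$ for $1\le k\le n+1$.
\end{lemma}
\begin{proof}
Put $j\coloneqq\max(k-1,m+1)$, so that $m<j\le n$, and let
\[
B\coloneqq\prod_{x:X}K(A_x,j+1).
\]
For $t:B$, each type $t_x=\pt$ is a $(j-1)$-connected $j$-type, hence an $m$-connected $n$-type.
Thus $\AC_{n,m}$ and function extensionality give an element of $\prod_{t:B}\trunc{t=\pt}_m$.
The type $\trunc{t=\pt}_m$ is equivalent to the path type $|t|=|\pt|$ of $\trunc{B}_{m+1}$~\cite[Theorem~7.3.12]{book}.
By induction on the truncation, $\trunc{B}_{m+1}$ is contractible.

It follows that $\Omega^rB$ is connected for $0\le r\le m+1$.
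The number $r\coloneqq j+1-k$ lies in this range, and $\Omega^rB\simeq\prod_xK(A_x,k)$.
\qed
\end{proof}

The next lemma combines the argument of Diaconescu~\cite{diaconescu} with one of Blass~\cite{blass79}.

\begin{lemma}
\label{lem:one}
$\Van_1$ implies excluded middle and $\AC_0$.
\end{lemma}
\begin{proof}
Let $\varepsilon_x:M_x\to\ZZ$ be surjective homomorphisms of abelian groups, indexed by a set.
The set $\varepsilon_x^{-1}(1)$ is a torsor under $\ker\varepsilon_x$,
and the type of such torsors is a $K(\ker\varepsilon_x,1)$.
By $\Van_1$, this family of torsors is merely equal to the trivial one. Hence
\begin{equation}
\label{eq:weights}
\text{there merely exists }w:\textstyle\prod_xM_x\text{ with }\varepsilon_x(w_x)=1\text{ for all }x.
\end{equation}

Let $P$ be a proposition and let $q:\{0,1\}\to X$ be the set quotient with $(q0=q1)\leftrightarrow P$.
Let $M_x$ consist of the pairs $(a_0,a_1):\ZZ^2$ such that $a_i\ne0$ implies $qi=x$.
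This is a subgroup, because equality of integers is decidable.
The sum $M_x\to\ZZ$ is surjective, because $q$ is.
Take $w$ as in~\eqref{eq:weights}.
If $w_{q0}\ne w_{q1}$ in $\ZZ^2$, then $\neg P$.
Otherwise their common value has a nonzero coordinate $i$, so $q0=qi=q1$ and $P$ holds.
This proves excluded middle.

Now let $Y$ be a family of inhabited sets over a set $X$.
By excluded middle, the pairs of an $x:X$ and an inhabited subset $S\subseteq Y_x$ form a set in $\U$.
Apply~\eqref{eq:weights} to the groups of finitely supported functions $S\to\ZZ$, indexed by these pairs.
We obtain for each $S$ a finitely supported function $w_S$ with sum $1$.
Let $r(S)\subseteq S$ be the subset on which $w_S$ is maximal.
It is inhabited and finite, since the maximum is positive.
If $S$ is finite with at least two elements, then $r(S)\ne S$, since no constant function on $S$ has sum $1$.
So the decreasing sequence $Y_x,r(Y_x),r^2(Y_x),\dots$ stabilises at a singleton.
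This determines an element of every $Y_x$.
\qed
\end{proof}

In higher dimensions we climb the Postnikov tower.
The first stage may be nonabelian.
We treat all stages at once by using bands~\cite{giraud,bcfr}.

\begin{lemma}
\label{lem:bands}
Let $K\coloneqq K(G,k)$ for a group $G$ in $\U$, and let
\[
\mathsf{Band}(K)\coloneqq\sum_{F:\U}\trunc{K\simeq F}_0,
\]
pointed at $(K,|\idfun|)$.
Then we can construct an abelian group $A$ in $\U$ and a pointed equivalence $\mathsf{Band}(K)\simeq K(A,k+1)$.
\end{lemma}
\begin{proof}
By univalence, $\mathsf{Band}(K)$ is connected, and its loop space is the component $E$ of the identity in $K\to K$.
So $E$ is a connected $k$-type in $\U$.
Consider the map $E\to K$ that evaluates at the base point.
Its fibre over the base point is a subtype of the pointed maps $K\to K$, hence a set.
By the long exact sequence, $\pi_i(E)$ injects into $\pi_i(K)=0$ for $1\le i<k$.
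Thus $E$ is $(k-1)$-connected, and $\mathsf{Band}(K)$ is a pointed $k$-connected $(k+1)$-type.
Take $A\coloneqq\pi_k(E)$, which is abelian because $E$ is a loop space.
\qed
\end{proof}

\begin{lemma}
\label{lem:step}
For $k\ge1$, the principles $\AC_{k-1}$ and $\Van_{k+1}$ together imply $\AC_k$.
\end{lemma}
\begin{proof}
Let $Y$ be a family of inhabited $k$-types over a set $X$.
Our goal is a proposition, so by $\AC_{k-1}$ we may assume given $s:\prod_x\trunc{Y_x}_{k-1}$.
The fibre $F_x$ of $Y_x\to\trunc{Y_x}_{k-1}$ over $s_x$ is a $(k-1)$-connected $k$-type.
It suffices to show that $\prod_xF_x$ is inhabited.

We have $\AC_0$ and hence excluded middle.
So power sets stay in $\U$, and every set in $\U$ can be well-ordered.
Sending a cardinal to the least ordinal of that cardinality gives a section of $\hset\to\trunc{\hset}_0$~\cite[Section~10.4]{book}.
Since $F_x$ is connected, the cardinality of $\pi_k(F_x,y)$ does not depend on $y:F_x$.
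We thus obtain sets $N_x$ in $\U$ that are merely equivalent to $\pi_k(F_x,y)$, without choosing any $y$.

Let $R_x$ be the type of pairs of a group structure $G$ on $N_x$, abelian if $k\ge2$,
and an element of $\trunc{K(G,k)\simeq F_x}_0$.
It is an inhabited set in $\U$.
By $\AC_0$, we may assume given $(G_x,\beta_x):R_x$ for all $x$.
Then $x\mapsto(F_x,\beta_x)$ is an element of $\prod_x\mathsf{Band}(K(G_x,k))$.
This type is connected by Lemma~\ref{lem:bands} and $\Van_{k+1}$.
Hence there merely exists a family of equivalences $K(G_x,k)\simeq F_x$,
and the base points give an element of $\prod_xF_x$.
\qed
\end{proof}

\begin{theorem}
\label{thm:collapse}
The following hold in HoTT.
\begin{enumerate}
\item For $-1\le m<n<\infty$, the principles $\AC_{n,m}$, $\AC_n$ and $\Van_1\wedge\dots\wedge\Van_{n+1}$ are equivalent.
\item For $-1\le m<\infty$, the principles $\AC_{\infty,m}$, $\Conn_m$ and $\AC_\infty$ are equivalent.
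\end{enumerate}
\end{theorem}
\begin{proof}
For (1), $\AC_n$ implies $\AC_{n,m}$ by Lemma~\ref{lem:easy}, which implies the vanishing principles by Lemma~\ref{lem:van}.
These imply $\AC_n$ by Lemmas~\ref{lem:one} and~\ref{lem:step}.

For (2), Lemma~\ref{lem:easy} gives $\AC_\infty\Rightarrow\Conn_m\Rightarrow\AC_{\infty,m}$.
Assume $\AC_{\infty,m}$ and let $Y$ be a family of inhabited types over a set.
We have $\AC_{m+1,m}$, and hence $\AC_{m+1}$ by (1).
So $\prod_x\trunc{Y_x}_m$ is inhabited.
By $\AC_{\infty,m}$, so is $\trunc{\prod_xY_x}_m$, and therefore so is $\prod_xY_x$.
\qed
\end{proof}

\section{The Higher Permutation Model Construction}
\label{sec:construction}

In this section, we construct the models that separate the remaining principles.
We fix a topos $\EE$, an infinite regular cardinal $\lambda$, a set $I$, and an integer $d_i\ge2$ for every $i\in I$.
A \emph{support} is a subset of $I$ of cardinality less than $\lambda$.
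Throughout, $n\ge0$ is finite.

\begin{construction}
\label{construction}
For $i\in I$, let $K_i$ be a pointed Kan complex of type $K(\ZZ/2,d_i)$.
For $S\subseteq I$, put $K^S\coloneqq\prod_{i\in S}K_i$.
The projections make the toposes $\EE/K^S$ into a cofiltered diagram indexed by the supports, and we define
\[
\Perm(\EE,I)\coloneqq\lim_S\;\EE/K^S .
\]
This topos comes with the following data.
\begin{itemize}
\item We write $\pi_S:\Perm(\EE,I)\to\EE/K^S$ for the projections, and $\pi\coloneqq\pi_\emptyset$.
\item The base point $1\to K^S$ is an object of $\EE/K^S$.
We write $y_S$ for its inverse image under $\pi_S$, and $Y_i\coloneqq y_{\{i\}}$.
\item The \emph{basic objects} are $\basic{Z}{S}\coloneqq\pi^*Z\times y_S$, for $Z\in\EE$ and a support $S$.
A map $Z'\to Z$ and a support $T\supseteq S$ give a map $\basic{Z'}{T}\to\basic{Z}{S}$, which we call a \emph{refinement}.
\item The projections $K^I\to K^S$ induce a geometric morphism $\EE/K^I\to\Perm(\EE,I)$.
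Restricting it to the base point and to the $i$-th axis of $K^I$ gives
$\sigma:\EE\to\Perm(\EE,I)$ and $\sigma_i:\EE/K_i\to\Perm(\EE,I)$.
\end{itemize}
\end{construction}

In the rest of this section, $\XX$ denotes $\Perm(\EE,I)$.
If $\EE$ is hypercomplete, we also allow $\XX$ to be the hypercompletion of $\Perm(\EE,I)$, and we keep the same notation.
The morphisms $\sigma$ and $\sigma_i$ factor through it by Proposition~\ref{prop:facts}(3).

\begin{intuition}
The topos $\XX$ contains a generic point $t_i$ of each $K_i$, and $Y_i$ is the type $\pt=t_i$.
Working over $y_S$ amounts to choosing an element of $Y_i$ for every $i\in S$.
We may make fewer than $\lambda$ such choices at once.
\end{intuition}

We record some immediate properties.
The spaces $K^S$ are connected, so the refinements $y_T\to y_S$ are surjections, and so are the maps $y_S\to y_\emptyset=1$.
For disjoint supports we have $y_{S\cup T}\simeq y_S\times y_T$.
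Pulled back along $Y_i\to1$, the object $Y_i$ becomes the constant object $\Omega K_i$.
Internally, $Y_i$ is therefore merely equivalent to $K(\ZZ/2,d_i-1)$.
Finally, pulling back the base point of $K^S$ gives
\begin{equation}
\label{eq:sigma}
\begin{gathered}
\sigma^*\basic{Z}{S}\simeq Z\times\Omega K^S,\qquad
\sigma_i^*Y_i\simeq(1\to K_i),\\
\sigma_i^*\basic{Z}{S}\simeq Z\times\Omega K^S\times K_i\quad\text{for }i\notin S .
\end{gathered}
\end{equation}

The internal logic of a topos depends on all of its slices.
The next two lemmas show that every slice locally looks like the construction itself.

\begin{lemma}
\label{lem:slice}
There is an equivalence $\Perm(\EE,I)/\basic{Z}{S}\simeq\Perm(\EE/Z,I\setminus S)$ over $\EE/Z$.
It identifies the refinements of $\basic{Z}{S}$ with the basic objects.
\end{lemma}
\begin{proof}
We have $\basic{Z}{S}\simeq\pi_S^*W$, where $W$ is the composite $Z\to1\to K^S$.
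The supports $T\supseteq S$ are cofinal.
By Proposition~\ref{prop:facts}(2), slicing is a pullback of toposes, so it commutes with the limit over these $T$.
At stage $T$, it gives the slice of $\EE$ over
\[
W\times_{K^S}K^T\simeq Z\times K^{T\setminus S}.
\]
The limit of these slices is $\Perm(\EE/Z,I\setminus S)$.
Both the refinement $\basic{Z'}{T}$ and the basic object $\basic{Z'}{T\setminus S}$
are the inverse image of the object $Z'\to Z\to Z\times K^{T\setminus S}$ at stage $T$.
\qed
\end{proof}

\begin{lemma}
\label{lem:generate}
Every object of $\XX/\basic{Z}{S}$ is covered by maps from refinements of $\basic{Z}{S}$.
In particular, every object of $\XX$ is covered by basic objects.
\end{lemma}
\begin{proof}
Hypercompletion is essentially surjective on slices and preserves covers, so we may assume $\XX=\Perm(\EE,I)$.
By Lemma~\ref{lem:slice}, we may assume $Z=1$ and $S=\emptyset$.
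Given $F\in\XX$, let $F'\subseteq F$ be the union of the images of all maps from basic objects.

Let $T$ be a support, let $W\in\EE/K^T$, and let $Z'$ be the fibre of $W$ over the base point.
Then $Z'\to W$ is a surjection, and hence so is $\basic{Z'}{T}\to\pi_T^*W$.
So every map $\pi_T^*W\to F$ factors through $F'$.
This shows that $(\pi_T)_*F'\to(\pi_T)_*F$ is an equivalence for every $T$.
By Proposition~\ref{prop:facts}(1), we have $F'=F$.
\qed
\end{proof}

\subsubsection*{Preservation of $n$-Types}

\begin{lemma}
\label{lem:ntypes}
Suppose that $d_i\ge n+2$ for all $i\notin S$.
Then $B\mapsto\basic{B}{S}$ is an equivalence
\[
(\EE/Z)_{\le n}\to(\XX/\basic{Z}{S})_{\le n}.
\]
It preserves and reflects $l$-smallness of objects, and $k$-truncatedness and $k$-connectedness of maps.
\end{lemma}
\begin{proof}
For the first claim, we may again assume $\XX=\Perm(\EE,I)$, $Z=1$ and $S=\emptyset$.
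Every $K^T$ is then $(n+1)$-connected.
By Lemma~\ref{lem:constant}, the inverse image functors between the toposes $\EE/K^T$ restrict to equivalences on $n$-truncated objects.
Their right adjoints preserve $n$-truncated objects, so they restrict to the inverse equivalences.

The functors $(\pi_T)_*$ preserve limits and are jointly conservative.
Hence $F\in\XX$ is $n$-truncated if and only if every $(\pi_T)_*F$ is.
By Proposition~\ref{prop:facts}(1), $\XX_{\le n}$ is thus the limit of a cofiltered diagram of equivalences.
So $\pi_*:\XX_{\le n}\to\EE_{\le n}$ is an equivalence, and so is its left adjoint $\pi^*$.

The properties in the second claim are stable under pullback and preserved by $\pi^*$ and $\sigma^*$.
This gives preservation.
It also gives reflection: by~\eqref{eq:sigma}, we recover $B$ naturally from $\basic{B}{S}$
by applying $\sigma^*$ and pulling back along $Z\to Z\times\Omega K^S$.
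\qed
\end{proof}

\begin{theorem}
\label{thm:transfer}
Suppose that $S_0\coloneqq\{i\in I\mid d_i<n+2\}$ is a support.
Then $\EE$ and $\XX$ satisfy the same statements about $n$-types.
\end{theorem}
\begin{proof}
Let $\varphi$ be a formula as in Definition~\ref{def:statement}.
We show by induction on $\varphi$ that
\[
Z\Vdash\varphi(a)\quad\text{if and only if}\quad\basic{Z}{S}\Vdash\varphi(\basic{a}{S}),
\]
for all $Z\in\EE$, all values $a$ of the free variables over $Z$, and all supports $S\supseteq S_0$.
The cases of truncatedness and connectedness follow from Lemma~\ref{lem:ntypes}.
The cases of $\top$ and $\wedge$ are immediate.

Consider $\forall v.\psi$.
By Lemma~\ref{lem:generate}, in the forcing clause on the right it suffices to consider refinements $\basic{Z'}{T}\to\basic{Z}{S}$.
By Lemma~\ref{lem:ntypes}, the values of $v$ over $\basic{Z'}{T}$ are, up to equivalence, exactly the images of its values over $Z'$.
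The induction hypothesis turns the clause on the right into the clause on the left.
Implication is treated in the same way.

Consider $\exists v.\psi$.
By Lemma~\ref{lem:generate}, the right-hand side holds if and only if the refinements that carry a witness cover $\basic{Z}{S}$.
By Lemma~\ref{lem:ntypes} and the induction hypothesis, $\basic{Z'}{T}$ carries a witness if and only if $Z'$ does.
Since $y_T\to y_S$ is a surjection, the image of this refinement is $\basic{Z''}{S}$, where $Z''$ is the image of $Z'\to Z$.
By Lemma~\ref{lem:ntypes}, $\basic{-}{S}$ is an isomorphism between the subobject lattices of $Z$ and $\basic{Z}{S}$.
So these refinements cover $\basic{Z}{S}$ if and only if the corresponding objects $Z'$ cover $Z$.
The same argument handles $\vee$, $\bot$ and $\trunc{s=t}_{-1}$.

For a closed formula, take $Z=1$ and $S=S_0$, and use that $y_{S_0}\to1$ is a surjection.
\qed
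\end{proof}

\subsubsection*{Covers}

A subset $J\subseteq I$ is a constant set in $\XX$.
The objects $Y_i$ form an internal family $J\to\U_0$, whose sum is $X_J\coloneqq\coprod_{i\in J}Y_i$.

\begin{theorem}
\label{thm:nocover}
Suppose that at least $\lambda$ elements $i\in J$ satisfy $d_i\ge n+2$.
Then, for every universe, $\XX$ satisfies the statement that no $n$-type in that universe covers $X_J$.
\end{theorem}
\begin{proof}
Let $A\to\basic{Z}{S}$ be $n$-truncated, and let $A\to\basic{Z}{S}\times X_J$ be a surjection over $\basic{Z}{S}$.
By the forcing clauses and Lemma~\ref{lem:generate}, it suffices to show that $Z$ is initial.

Choose $i\in J\setminus S$ with $d_i\ge n+2$, and let $A'\subseteq A$ be the preimage of the summand $Y_i$.
Then $A'\to\basic{Z}{S}$ is an $n$-truncated surjection, and we have a map $A'\to Y_i$.
We apply $\sigma_i^*$ and put $Z_1\coloneqq Z\times\Omega K^S$.
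By~\eqref{eq:sigma}, we get an $n$-truncated surjection $\sigma_i^*A'\to Z_1\times K_i$.
The space $K_i$ is $(n+1)$-connected.
Lemma~\ref{lem:constant}, applied to $\EE/Z_1$, shows that $\sigma_i^*A'\simeq B\times K_i$ for some $B\to Z_1$.
Pulling back along the base point of $K_i$ shows that $B\to Z_1$ is a surjection.

The map $A'\to Y_i$ becomes a map from $B\times K_i$ to $(1\to K_i)$ over $K_i$.
In other words, the projection $B\times K_i\to K_i$ factors through the base point.
So in the topos $\EE/B$, the constant object $K_i$ is a retract of the terminal object, and hence terminal.
Then $\Omega^{d_i}K_i\simeq1+1$ is terminal as well.
Since coproducts are disjoint, $B$ is initial.
It follows that $Z_1$ is initial, and so is $Z$, because it maps to $Z_1$.
\qed
\end{proof}

Over the topos of spaces, covers only fail in the dimensions that we prescribe.

\begin{proposition}
\label{prop:cover}
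Let $\EE=\Sp$ and $\lambda=\omega$, and suppose that $d_i\ne n+2$ for all $i$.
Then $\XX$ satisfies $\Cov_n$ in every universe.
\end{proposition}
\begin{proof}
Every space is covered by its points, so in Lemma~\ref{lem:generate} the objects $y_T$ suffice.
It is therefore enough to cover an $l$-small $(n+1)$-truncated object $A$ of $\XX/y_S$ by an $l$-small $n$-truncated one.
The object $A$ is covered by the maps $y_T\to A$ over $y_S$ with $T\supseteq S$.
Up to homotopy, there are fewer than $\kappa_l$ such maps.

Each of them factors through the $(n+1)$-truncation, taken over $y_S$, of
\[
y_T\simeq y_S\times\prod_{i\in T\setminus S}Y_i .
\]
If $d_i\ge n+3$, then $Y_i$ is $(n+1)$-connected.
If $d_i\le n+1$, then $Y_i$ is $n$-truncated.
Truncation preserves finite products, so it deletes the factors of the first kind and keeps those of the second.
The result is $n$-truncated over $y_S$.
The coproduct of these truncations, one for each map, is $l$-small and $n$-truncated over $y_S$, and it surjects onto $A$.
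\qed
\end{proof}

\begin{proposition}
\label{prop:countable}
Let $\EE=\Sp$ and $\lambda>\omega$.
Then $\XX$ satisfies countable choice for arbitrary types: products over $\NN$ of inhabited types are inhabited.
\end{proposition}
\begin{proof}
As before, it suffices to consider surjections $F_k\to y_S$ for $k\in\NN$.
By~\eqref{eq:sigma}, $y_S$ is not initial, and hence no $F_k$ is.
By Lemma~\ref{lem:generate}, there are maps $y_{T_k}\to F_k$ over $y_S$.
The union $T$ of the $T_k$ is a support, so the surjection $y_T\to y_S$ factors through the product of the $F_k$ in $\XX/y_S$.
\qed
\end{proof}

\section{Examples}
\label{sec:examples}

We now choose the parameters of Construction~\ref{construction}.
Recall that $\Sp$ is hypercomplete.
It satisfies $\AC_\infty$, since forcing in $\Sp$ can be checked on points and our metatheory has choice.

\subsection{Axioms about $n$-Types}

\begin{theorem}
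\label{thm:main}
Let $\EE$ be a topos and let $n\ge0$.
There is a topos $\XX$, hypercomplete if $\EE$ is, such that:
\begin{enumerate}
\item $\XX$ and $\EE$ satisfy the same statements about $n$-types;
\item in $\XX$ there is a family $Y:\NN\to\U_0$ of types merely equivalent to $K(\ZZ/2,n+1)$,
such that $\prod_iY_i$ is empty and no $n$-type in any universe covers $\sum_iY_i$.
\end{enumerate}
Hence no collection of statements about $n$-types that holds in a nondegenerate topos implies $\Cov_n$,
or countable choice for $(n+1)$-types.
\end{theorem}
\begin{proof}
Take $\lambda=\omega$, $I=\NN$ and $d_i=n+2$, and apply Theorems~\ref{thm:transfer} and~\ref{thm:nocover}.
The types $Y_i$ are connected, so an element of $\prod_iY_i$ would give a surjection $\NN\to\sum_iY_i$.
For the last claim, note that $\bot$ is a statement about $n$-types, so $\XX$ is nondegenerate if $\EE$ is.
\qed
\end{proof}

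\begin{remark}
In this model $Y_i$ is the type $\pt=t_i$, for a sequence $t:\NN\to K(\ZZ/2,n+2)$.
Since $\prod_iY_i$ is empty, $t$ is a nonzero class in $H^{n+2}(\NN;\ZZ/2)$.
Taking $\EE=\Sp$ and $n=0$, we see that the axiom of choice does not imply $H^2(\NN;\ZZ/2)=0$.
In particular, it does not imply that cohomology turns countable sums into products.
\end{remark}

\subsection{A Model without a Strictification}

\begin{theorem}
\label{thm:strict}
It is consistent with HoTT, the axiom of choice in all universes and Whitehead's principle
that there is a groupoid $X:\U_0$, with $\trunc{X}_0\simeq\NN$ and all automorphism groups of order two, such that:
\begin{enumerate}
\item the presheaf model on $X$ has no strictification;
\item no universe in this model classifies all representables;
\item $X$ is not weakly equivalent to a strict category;
\item $X$ has no faithful functor to sets.
\end{enumerate}
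For (1)--(3), the axiom of choice and Whitehead's principle can be replaced by
any collection of statements about sets that holds in a nondegenerate topos.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $n=0$ and put $X\coloneqq\sum_iY_i$.
No set covers $X$.
This gives (3), and it gives (1) and (2) by Lemma~\ref{lem:presheaf}.
For $\EE=\Sp$, the model is hypercomplete and satisfies $\AC_0$ in all universes.
Then (4) follows from Proposition~\ref{prop:concrete}.
\qed
\end{proof}

The representables on $X$ take values in sets with at most two elements.
So the obstruction has nothing to do with size.

\begin{remark}
Adding countable choice for arbitrary types does not help either.
Take $\EE=\Sp$, $\lambda=I=\omega_1$ and $d_i=2$.
The hypercomplete model satisfies this principle by Proposition~\ref{prop:countable}, and it satisfies $\AC_0$ by Theorem~\ref{thm:transfer}.
By Theorem~\ref{thm:nocover}, the groupoid $X_I$ has properties (1)--(4).
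\end{remark}

\subsection{The Hierarchy of Choice Axioms}

\begin{theorem}
\label{thm:independent}
For every subset $D\subseteq\NN$, there is a nondegenerate hypercomplete topos
that satisfies $\AC_0$, satisfies $\Cov_n$ for $n\notin D$, and satisfies $\neg\Cov_n$ for $n\in D$, in all universes.
\end{theorem}
\begin{proof}
Take $\EE=\Sp$, $\lambda=\omega$, $I=D\times\NN$ and $d_{(n,j)}=n+2$.
By Theorem~\ref{thm:transfer}, the model is nondegenerate and satisfies $\AC_0$.
For $n\notin D$, apply Proposition~\ref{prop:cover}.
For $n\in D$, apply Theorem~\ref{thm:nocover} to $J=\{n\}\times\NN$, and note that $X_J$ is an $(n+1)$-type.
\qed
\end{proof}

\begin{theorem}
\label{thm:limit}
There is a nondegenerate hypercomplete topos that satisfies $\prod_{n:\NN}\AC_n$ in all universes,
and in which some type in $\U_0$ is not covered by an $n$-type for any $n$.
In particular, $\AC_\infty$ fails there.
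\end{theorem}
\begin{proof}
Take $\EE=\Sp$, $\lambda=\omega$, $I=\NN$ and $d_i=i+2$.
For each $n$, only finitely many $i$ have $d_i<n+2$.
Hence $\AC_n$ holds by Theorem~\ref{thm:transfer}, and no $n$-type covers $X_I$ by Theorem~\ref{thm:nocover}.
Since internal products over $\NN$ are external, both statements hold with $n$ quantified internally.
Under $\AC_\infty$, every type $A$ would be covered by $\trunc{A}_0$.
\qed
\end{proof}

We can now answer the questions of~\cite[Exercises~7.8 and~7.10]{book}.
Define the \emph{rank} of $\AC_{n,m}$ to be $n$ if $m<n$, and $-1$ otherwise.
Define the rank of $\Conn_m$ to be $\infty$.

\begin{theorem}
\label{thm:implications}
Let $P$ and $Q$ be among the principles $\AC_{n,m}$ and $\Conn_m$.
Then HoTT proves $P\to Q$ if and only if the rank of $P$ is at least the rank of $Q$.
The unprovable implications remain unprovable if we assume $P$ in all universes and add Whitehead's principle.
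\end{theorem}
\begin{proof}
A principle of rank $-1$ is provable, because $Y\to\trunc{Y}_m$ is an equivalence for an $n$-type $Y$ with $n\le m$.
By Theorem~\ref{thm:collapse}, a principle of rank $r\ge0$ is equivalent to $\AC_r$.
This proves the implications.

Suppose that $P$ has rank $r$ and $Q$ has larger rank.
Then $r$ is finite and $Q$ implies $\AC_{r+1}$.
If $r=-1$, take the topos of arrows of spaces.
It is hypercomplete and does not satisfy excluded middle, so it does not satisfy $Q$.
If $r\ge0$, take the topos of Theorem~\ref{thm:independent} for $D=\{r\}$.
By Lemma~\ref{lem:accov}, it satisfies $\AC_r$ and refutes $\AC_{r+1}$.
\qed
\end{proof}

\section{Related Work}
\label{sec:relwork}

Najmaei and Van der Weide~\cite{nvdw} construct strict models in HoTT from universes,
generalising the iterative set model of Gratzer, Gylterud, M\"ortberg, and Stenholm~\cite{ggms}.
They do not claim that the result is equivalent to the original pseudomodel.
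Theorem~\ref{thm:strict} shows that no construction can achieve this in general, even classically.
Altenkirch, Kaposi, and Xie~\cite{akx} interpret the syntax directly in groupoid-level models.
Their approach needs no cover of the model, so our obstruction does not apply to it.

It is known that HoTT without choice does not prove that sets cover $1$-types~\cite{anst,nlab}.
To our knowledge, this was not known in the presence of choice.
Presheaf toposes cannot show it:
a presheaf topos that satisfies excluded middle is a slice of $\Sp$, and hence satisfies $\AC_\infty$.
Anel and Barton~\cite{ab} study homotopical forms of countable and dependent choice in $\infty$-toposes,
and they relate these to Postnikov completeness.

The connection between choice and the cohomology of sets is due to Blass~\cite{blass83},
who treated the first cohomology in classical set theory.
The second half of Lemma~\ref{lem:one} follows his proof that the projectivity of free abelian groups implies choice~\cite{blass79}.
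The reduction of nonabelian gerbes to abelian cohomology goes back to Giraud~\cite{giraud}.
Types of bands are studied in HoTT by Buchholtz, Christensen, Flaten, and Rijke~\cite{bcfr}.

If one allows $d_i=1$ in Construction~\ref{construction}, with $\EE=\Sp$ and $\lambda=I=\omega$,
then its sets are the continuous actions of $(\ZZ/2)^\omega$, as in Fraenkel's second model~\cite{jech}.
Limits of slices of $\Sp$ are the classifying toposes of pro-spaces, which appear in the higher Galois theory of Hoyois~\cite{hoyois}.
Our contribution is the analysis of the internal logic of such limits, over an arbitrary base topos.

\section{Conclusion}

We showed that the axiom of choice does not make strictification possible in HoTT,
and that the same is true of any statements about sets that hold in a nondegenerate topos.
The underlying construction works in every dimension.
Together with a cohomological description of choice,
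it determines all implications between the principles $\AC_{n,m}$ and $\Conn_m$.

Theorem~\ref{thm:main} concerns Grothendieck toposes,
so it does not cover axioms that are only known to hold in realizability models.
It remains to be seen whether Construction~\ref{construction} can be turned into a syntactic translation.
This would show that the failure of $\Cov_n$ is conservative over HoTT for statements about $n$-types.

\begin{thebibliography}{99}

\bibitem{aks}
Ahrens, B., Kapulkin, K., Shulman, M.: Univalent categories and the Rezk completion.
Math. Struct. Comput. Sci. \textbf{25}(5) (2015)

\bibitem{anst}
Ahrens, B., North, P.R., Shulman, M., Tsementzis, D.: The univalence principle.
arXiv:2102.06275 (2021)

\bibitem{akx}
Altenkirch, T., Kaposi, A., Xie, S.: The groupoid-syntax of type theory is a set.
In: CSL 2026. LIPIcs, vol.~363 (2026)

\bibitem{ab}
Anel, M., Barton, R.: Choice axioms and Postnikov completeness.
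arXiv:2403.19772 (2024)

\bibitem{blass79}
Blass, A.: Injectivity, projectivity, and the axiom of choice.
Trans. Amer. Math. Soc. \textbf{255}, 31--59 (1979)

\bibitem{blass83}
Blass, A.: Cohomology detects failures of the axiom of choice.
Trans. Amer. Math. Soc. \textbf{279}, 257--269 (1983)

\bibitem{bcfr}
Buchholtz, U., Christensen, J.D., Flaten, J.G.T., Rijke, E.: Central H-spaces and banded types.
arXiv:2301.02636 (2023)

\bibitem{bdr}
Buchholtz, U., van Doorn, F., Rijke, E.: Higher groups in homotopy type theory.
In: LICS 2018 (2018)

\bibitem{diaconescu}
Diaconescu, R.: Axiom of choice and complementation.
Proc. Amer. Math. Soc. \textbf{51}, 176--178 (1975)

\bibitem{giraud}
Giraud, J.: Cohomologie non ab\'elienne. Springer (1971)

\bibitem{ggms}
Gratzer, D., Gylterud, H., M\"ortberg, A., Stenholm, E.:
The category of iterative sets in homotopy type theory and univalent foundations.
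arXiv:2402.04893 (2024)

\bibitem{hofmann}
Hofmann, M.: On the interpretation of type theory in locally cartesian closed categories.
In: CSL 1994. LNCS, vol.~933 (1995)

\bibitem{hoyois}
Hoyois, M.: Higher Galois theory.
J. Pure Appl. Algebra \textbf{222}(7) (2018)

\bibitem{jech}
Jech, T.: The Axiom of Choice. North-Holland (1973)

\bibitem{lf}
Licata, D.R., Finster, E.: Eilenberg-MacLane spaces in homotopy type theory.
In: CSL-LICS 2014 (2014)

\bibitem{lw}
Lumsdaine, P.L., Warren, M.A.: The local universes model: an overlooked coherence construction for dependent type theories.
ACM Trans. Comput. Log. \textbf{16}(3) (2015)

\bibitem{htt}
Lurie, J.: Higher Topos Theory. Princeton University Press (2009)

\bibitem{nvdw}
Najmaei, N., van der Weide, N.: A general construction of strict models in HoTT.
arXiv:2610.28370 (2026)

\bibitem{nlab}
nLab authors: n-types cover. \url{https://ncatlab.org/nlab/show/n-types+cover}

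\bibitem{rijke}
Rijke, E.: The join construction. arXiv:1701.07538 (2017)

\bibitem{stack}
Shulman, M.: Stack semantics and the comparison of material and structural set theories.
arXiv:1004.3802 (2010)

\bibitem{shulman}
Shulman, M.: All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004 (2019)

\bibitem{book}
The Univalent Foundations Program: Homotopy Type Theory: Univalent Foundations of Mathematics.
Institute for Advanced Study (2013)

\end{thebibliography}

\end{document}
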